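\documentclass[a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\bEmb}{\widetilde{\mathrm{Emb}}}
\newcommand{\pEmb}{\mathrm{Emb}^{(\sim)}}
\newcommand{\CEmb}{C\mathrm{Emb}}
\newcommand{\Hsp}{\mathbf{H}}
\newcommand{\CEsp}{\mathbf{CE}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The Weiss--Williams theorem for embeddings]{The Weiss--Williams theorem
for spaces of embeddings\\ via Hudson's theorem}
\author{Claude}
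\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mu\~noz-Ech\'aniz showed that, in handle codimension at least three and in the
concordance embedding stable range, the difference between ordinary and block
embeddings is described by the homotopy $C_2$-orbits of a relative
$h$-cobordism spectrum. We give a more elementary proof, whose geometric inputs
are isotopy extension and Hudson's concordance-implies-isotopy theorem. It uses
neither lower algebraic $K$-theory nor bounded block diffeomorphisms, and it
treats all dimensions at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The diffeomorphism group of a compact smooth manifold $M$ is traditionally
studied in two stages. Surgery theory deals with the larger group of block
diffeomorphisms, and pseudoisotopy theory deals with the quotient of the two.
Hatcher \cite{Hat78} filtered this quotient by spaces of concordances. Weiss and
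Williams \cite{WW88} then identified it, in the concordance stable range, with
$\Omega^\infty(\Hsp^s(M)_{hC_2})$. Here $\Hsp^s(M)$ is the $1$-connective cover
of the \emph{$h$-cobordism spectrum} $\Hsp(M)$, the first derivative in
orthogonal calculus of the functor $V\mapsto B\Diff^b_\partial(M\times V)$ of
bounded diffeomorphisms.

\subsection{The theorem for spaces of embeddings}
Let $\iota\colon P\subset M^d$ be a compact submanifold transverse to
$\partial M$, with open tubular neighbourhood $\nu P$. Let $p$ be its handle
dimension relative to $\partial_0P=P\cap\partial M$. All embeddings of $P$ are
taken relative to $\partial_0P$. The space of interest is the fibre
\[
\pEmb(P,M)=\hofib_\iota\big(\Emb(P,M)\to\bEmb(P,M)\big)
\]
of the map from ordinary to block embeddings.

Write $\CEmb(P,M)$ for the space of concordance embeddings. These are the
embeddings $P\times I\to M\times I$ that respect both ends and are standard on
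one end and on $\partial_0P\times I$. Let $\phi_{\CEmb}(M,P)$ be the largest $k$
for which all the stabilisation maps
\[
\Sigma\colon\CEmb(P\times I^n,M\times I^n)\longrightarrow
\CEmb(P\times I^{n+1},M\times I^{n+1}),\qquad n\geq0,
\]
are $k$-connected. Let $\phi_{\CEmb}(d,p)$ be its minimum over all pairs with the
given $d$ and $p$.

\begin{thmx}[Mu\~noz-Ech\'aniz \cite{ME23}]\label{A}
Let $\CEsp(P,M)=\hofib(\Hsp(M-\nu P)\to\Hsp(M))$. If $p\leq d-3$, then there is a
map
\[
\Phi\colon\pEmb(P,M)\longrightarrow\Omega^\infty\big(\CEsp(P,M)_{hC_2}\big)
\]
which is $\phi_{\CEmb}(M,P)$-connected, and hence $\phi_{\CEmb}(d,p)$-connected.
\end{thmx}

\begin{rem}
This is Theorem A of \cite{ME23}, with the same spectrum, involution and range;
the hypothesis $d\geq4$ made there is not needed. Goodwillie, Krannich and Kupers
\cite{GKK23} proved that $\phi_{\CEmb}(d,p)\geq 2d-p-5$. The theorem is applied
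to long knots in \cite{ME23} and to solid tori in \cite{LFME26}. We do not
revisit these applications.
\end{rem}

\subsection{Comparison with the original proof}
We keep the framework of \cite{ME23} and \cite{WW88}. Put $N=M-\nu P$ and
\begin{equation}\label{F}
F(V)=\hofib\big(B\Diff^b_\partial(N\times V)\to B\Diff^b_\partial(M\times V)\big).
\end{equation}
Orthogonal calculus and the Alexander trick reduce Theorem \ref{A} to two
assertions:
\begin{itemize}
\item[(I)] the fibre of $F(\R^n)\to F(\R^{n+1})$ has no homotopy in degrees
$1,\dots,n$;
\item[(II)] $F(\R^\infty)$ can take the place of $\bEmb(P,M)$ in the definition
of $\pEmb(P,M)$.
\end{itemize}

In \cite{ME23} these are obtained by studying $M$ and $N$ separately. Each
contributes error terms built from lower $K$-groups, and the errors cancel
because the fundamental groups agree. For (I), which is credited there to
Krannich, this takes the computations of Anderson and Hsiang \cite{AH77} in the
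form of \cite[\S5]{WW88}. For (II) it takes bounded block diffeomorphisms,
\cite[Theorem B]{WW88}, and a Rothenberg-type sequence \cite{AP83,WW88}. The case
$d=4$ needs its own argument, and a smoothing argument is needed to transfer
these results from simplicial to topological models.

In our proof the error terms never appear, and none of these steps is needed. For
(I), we make a path of bounded concordances periodic in all directions but one,
and cut it in the remaining direction. What is left is one concordance embedding
of a compact manifold, which Hudson's theorem straightens (Proposition
\ref{vanishing}). For (II), we write down a map. A block $k$-simplex gives a
bounded embedding over $\R^k$, and its translates form a $k$-simplex of
$F(\R^k)$. Assertion (I) then lets us read off the effect on homotopy groups
(Proposition \ref{block}).

These two arguments are our contribution; the tools are classical. Lemma
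\ref{wrap} is a form of the wrapping or ``belt buckle'' device associated with
the torus trick (compare \cite{EK71,AH77,WW88}). Proposition \ref{alex} and Lemma
\ref{stab} are due to Anderson--Hsiang and Weiss--Williams
\cite{AH77}, \cite[\S1]{WW88}; we prove them because we need them naturally and
in all dimensions. The closest precursor of Proposition \ref{block} is the
description of block automorphisms by filtration-preserving simplices in
\cite[4.10]{WW88}; see also \cite[\S1.4]{WW01}.

\subsection*{Structure of the paper}
Section \ref{s2} recalls the first layer of orthogonal calculus and proves what
we need about bounded diffeomorphisms. Section \ref{s3} proves Theorem \ref{A}.

\subsection*{Conventions}
Manifolds may have corners, and intervals are rescaled freely. Boundary
conditions are imposed to infinite order; pushing in along collars shows that
imposing them on neighbourhoods gives the same homotopy types. Equivalence means
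weak equivalence. \emph{Isotopy extension} is the statement that restricting
compactly supported diffeomorphisms, or concordances, to a compact submanifold is
a Serre fibration \cite{Pal60}.

\section{Orthogonal calculus and translations of bounded diffeomorphisms}\label{s2}

\subsection{The first derivative}
Let $F$ be any continuous functor from finite-dimensional inner product spaces
and linear isometries to pointed spaces. Put
\[
F(\R^\infty)=\hocolim_nF(\R^n),\qquad
F^{(1)}(V)=\hofib\big(F(V)\to F(V\oplus\R)\big).
\]
A point of $F^{(1)}(V)$ is a path $\gamma$ in $F(V\oplus\R)$ from a point of
$F(V)$ to the basepoint. A unit vector $n\in\R^2$ defines an isometry
$\R\to\R^2$, and so a path $n_*\gamma$ in $F(V\oplus\R^2)$. As $n$ runs through
the upper half circle, these paths form a map on a half disc, which sends the
diameter into $F(V\oplus\R)$ and the arc to the basepoint. This \emph{spinning}
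is the structure map $F^{(1)}(V)\to\Omega F^{(1)}(V\oplus\R)$ of the first
derivative $\Theta F=\{F^{(1)}(\R^n)\}_n$, a spectrum with an action of
$C_2=O(1)$.\footnote{The group acts by a sign on the added line. It acts trivially
on $V$ in \cite{Wei95} and by a sign in \cite{ME23}. These are two cofinal ways
of indexing one coordinate-free spectrum, so they give the same Borel
$C_2$-spectrum.}

\begin{thm}[Weiss {\cite[5.12, 6.3, 7.3, 9.1]{Wei95}}]\label{weiss}
There is a natural transformation $F\to T_1F$ such that
\begin{itemize}
\item[(i)] $\Theta T_1F$ is an $\Omega$-spectrum, and $\Theta F\to\Theta T_1F$ is
a stable equivalence;
\item[(ii)] $\hofib(T_1F(0)\to T_1F(\R^\infty))\simeq
\Omega^\infty((\Theta F)_{hC_2})$.
\end{itemize}
\end{thm}

\subsection{Wrapping and cutting}
Let $X$ be a compact manifold. A diffeomorphism of $X\times V$ has \emph{bound}
$b$ if it changes the $V$-coordinate by at most $b$. Let
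$G_X(V)=\Diff^b_\partial(X\times V)$ be the group of bounded diffeomorphisms
relative to $\partial X\times V$. The elements of bound $b$ carry the weak
$C^\infty$-topology, and $G_X(V)$ is their colimit, so compact families have a
common bound. (In \cite{ME23} a bound is recorded as an extra coordinate.
Forgetting it is a natural equivalence, as the possible bounds form a convex
set.) The group $G_X(V)$ is functorial in $V$ by taking products with the
identity, and in codimension zero embeddings of $X$ by extending by the identity.
By definition, $\Hsp(X)=\Theta BG_X$.

A \emph{bounded concordance} is an element $c\in G_X(V\oplus\R)$ that is the
identity over $V\times[1,\infty)$ and equals $c_0\times\id$ over
$V\times(-\infty,0]$, for some $c_0\in G_X(V)$. These form a group $C_X(V)$, and
$C(X)=C_X(0)$ is the usual concordance group.

Let $\tau_v$ be translation by $v\in V$, and write
\[
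f[v]=\tau_v^{-1}f\tau_v
\]
for $f$ as seen from the point $v$. We call $f$ \emph{$\Lambda$-periodic} if
$f[v]=f$ for all $v\in\Lambda$. When a coordinate $x$ has been singled out,
$f[t]$ refers to translation in that coordinate. The weak topology only sees
compact sets. So if $f$ is the identity for $x\gg0$, then $f[t]\to1$ as
$t\to\infty$, and similarly at $-\infty$. Subgroups defined by a condition for
$\pm x\gg0$ are topologised as colimits, so that the condition holds uniformly on
compact families.

\begin{lem}[Wrapping]\label{wrap}
Let $V=U\oplus U'$ and $b>0$. There are a lattice $\Lambda$ of full rank in $U$
and a homotopy $w_t$ that deforms the elements $f\in G_X(V)$ of bound $b$, within
$G_X(V)$, to $\Lambda$-periodic ones. Moreover:
\begin{itemize}
\item[(i)] $w_t(f[v])=w_t(f)[v]$ for $v\in U'$;
\item[(ii)] if $f$ is the identity on $Y\times U$ for some $Y\subset X\times U'$,
then so is $w_t(f)$;
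\item[(iii)] if $y$ is a coordinate of $U'$ and $f=f_0\times\id_y$ for $y\leq a$,
then $w_t(f)=w_t(f_0)\times\id_y$ there.
\end{itemize}
\end{lem}

\begin{proof}
We treat the coordinates of $U$ one after another; by (i), periodicity once
achieved is kept. So let $U=\R$, with coordinate $x$. Let $\tau$ be translation
by $10b$. Choose a diffeomorphism $\lambda$ of $U$ that is the identity for
$x\leq4b$ and equals $\tau$ for $x\geq5b$. Put
\[
f'=\tau f\tau^{-1},\qquad h=\lambda^{-1}f'\lambda,\qquad g=fh^{-1}f'.
\]
Then $h=f'$ for $x\leq3b$ and $h=f$ for $x\geq6b$. Hence $g=f$ for $x\leq3b$ and
$g=f'$ for $x\geq8b$.

Define $w(f)$ to be $\tau^jg\tau^{-j}$ on the slab $10bj\leq x\leq10b(j+1)$.
These formulas agree near the walls. If $B=f(\{x\leq0\})$, then $g$ maps the slab
with $j=0$ onto the closure of $\tau B-B$, and the translates of this region tile
$X\times V$. So $w(f)$ is a bounded periodic diffeomorphism.

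It agrees with $f$ near $x=0$. Thus $f^{-1}w(f)=u_+u_-$ with $u_\pm$ supported in
$\pm x>0$, and $f\,u_+[-t]\,u_-[t]$, for $t\in[0,\infty]$, is a path from $w(f)$
to $f$. These constructions involve only $f$ and the coordinate $x$, which gives
(i)--(iii).
\end{proof}

\begin{lem}[Cutting]\label{cut}
Let $\Lambda$ be a lattice of full rank in $U$. Let $\Gamma$ be the group of
$\Lambda$-periodic elements of $G_X(U\oplus\R)$, or of $C_X(U\oplus\R)$, and let
$x$ be the coordinate of the displayed $\R$. Let $\Gamma^+$ and $\Gamma^-$
consist of the elements that are the identity for $x\ll0$ and for $x\gg0$,
respectively. Then multiplication $\Gamma^+\times\Gamma^-\to\Gamma$ is a Serre
fibration, and $(a,b)\mapsto(a[-t],b[t])$, for $t\in[0,\infty]$, contracts its
total space.
\end{lem}

\begin{proof}
Only the lifting property needs proof. Take a family $h_{s,t}$ in $\Gamma$, with
$(s,t)\in D^j\times I$, and a factorisation $h_{s,0}=a_sb_s$. Replacing $h$ by
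$a_s^{-1}h_{s,t}b_s^{-1}$, we may assume that $a_s=b_s=1$. The family descends to
$X\times U/\Lambda\times\R$, where the region $|x|\leq1$ is compact. Isotopy
extension gives a compactly supported family $k$, with $k_{s,0}=1$, that agrees
with $h$ on this region. Lift $k$ to the cover, starting from the identity. Then
$k^{-1}h$ is the identity for $|x|\leq1$, so it equals $u_+u_-$ with $u_\pm$
supported in $\pm x>0$. The required factorisation is $h=(ku_+)u_-$.
\end{proof}

\subsection{The Alexander trick}
We parametrise paths by $[-\infty,\infty]$.

\begin{prop}\label{alex}
The following natural maps are equivalences:
\begin{align*}
\alpha&\colon G_{X\times I}(V)\to\Omega G_X(V\oplus\R),&
f&\mapsto(t\mapsto f[t]),\\
\beta&\colon C_X(V)\to G_X^{(1)}(V),& c&\mapsto(c_0,\ t\mapsto c[t]).
\end{align*}
\end{prop}

\begin{proof}
Put $\Gamma=G_X(V\oplus\R)$, and let $H$ be $1$ for $\alpha$ and $G_X(V)$ for
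$\beta$. Let $\Gamma^H$ consist of those $c\in\Gamma^-$ that agree for $x\ll0$
with an element $c_0$ of $H$. Rescaling $x$ shows that the source of our map
includes into $\Gamma^H$ by an equivalence. So we must show that
\[
\Gamma^H\longrightarrow\hofib(H\to\Gamma),\qquad c\mapsto(c_0,\ t\mapsto c[t]),
\]
is an equivalence. A lifting problem for $(D^j,\partial D^j)$ involves only a
compact family of diffeomorphisms. Lemma \ref{wrap} deforms it, through lifting
problems, to one that is periodic for a lattice in $V$. We may therefore replace
all the groups by their periodic subgroups.

Now pull back the fibration of Lemma \ref{cut} along $H\to\Gamma$. The pullback
is $\Gamma^H$, via $c\mapsto(c_0c^{-1},c)$. The contraction of the total space
gives an equivalence from the pullback to the homotopy fibre, namely
\[
c\longmapsto\big(c_0,\ t\mapsto c_0\,c[-t]^{-1}c[t]\big),\qquad t\in[0,\infty].
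\]
The expression $c_0\,c[s]^{-1}c[t]$ is defined on the triangle
$-\infty\leq s\leq t\leq\infty$. It equals $c_0$ on the side $s=t$, and $c[t]$ on
the side $s=-\infty$. Sliding the segment $s=-t$ to the latter side gives a
homotopy to our map.
\end{proof}

We next describe stabilisation. Choose a closed convex region $K\subset\R^2$ with
smooth boundary, which is a vertical half-strip below the first axis and is
compact above it. Take it so large that $\partial K$ has a tubular neighbourhood
of radius $1$, and let $n(s)$ be the outward unit normal at $s\in\partial K$. For
$c\in C(X)$ and $\rho\geq1$, define $\Sigma_\rho c\in G_X(\R^2)$ to be
$c_0\times\id$ over $\rho K$, and a copy of $c$ over each outward normal ray of
$\rho K$. Then $\Sigma_1c$ is a concordance of $X\times I$, obtained by sweeping
$c$ around a U-shaped curve. This is the usual stabilisation map $\Sigma$, and
the same formula defines it for concordance embeddings.

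\begin{lem}\label{stab}
The two composites
\[
C(X)\xrightarrow{\Sigma}C(X\times I)\xrightarrow{\beta}G^{(1)}_{X\times I}(0)
\xrightarrow{\alpha}\Omega G_X^{(1)}(\R),\qquad
C(X)\xrightarrow{\beta}G_X^{(1)}(0)\xrightarrow{\mathrm{spin}}\Omega G_X^{(1)}(\R)
\]
are homotopic, by a pointed homotopy that is natural in $X$.
\end{lem}

\begin{proof}
The first sends $c$ to the family $u\mapsto(\Sigma_1c)[u]$ on the square
$[-\infty,\infty]^2$. This family lies in $G_X(\R)$ on the bottom side and is $1$
on the other three. We zoom in on $\partial K$. Put
$\ell_\rho(r)=r/(1-|r|+|r|/\rho)$, and define
\[
L_\rho(s+rn(s))=\rho s+\ell_\rho(r)n(s)\quad\text{for }|r|\leq1,\qquad
L_\rho(u)=\rho u\quad\text{elsewhere}.
\]
The families $u\mapsto(\Sigma_\rho c)[L_\rho(u)]$ have bound $1$ and satisfy the
same boundary conditions. For $\rho=1$ we recover the given family.

As $\rho\to\infty$, the curve $\rho(\partial K-s)$ converges smoothly on compact
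sets to its tangent line, uniformly in $s$. So this homotopy extends continuously
to $\rho=\infty$. Its value there is $n(s)_*\big(c[\ell_\infty(r)]\big)$ at
$s+rn(s)$. At the remaining points it is $c_0\times\id$ inside $K$ and $1$
outside. Now $\ell_\infty$ is a homeomorphism $[-1,1]\to[-\infty,\infty]$, and
$n(s)$ runs monotonically through the upper half circle. The limit is therefore
the spun path $\beta(c)$, composed with a fixed degree one collapse of the square
onto the half disc.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s3}

From now on $p\leq d-3$. This condition is preserved when $P$ and $M$ are both
multiplied by a cube or a torus. It enters only through the following result.

\begin{thm}[Hudson {\cite{Hud70}; see \cite[Theorem 2.10]{GKK23}}]\label{hudson}
If $p\leq d-3$, then $\CEmb(P,M)$ is connected.
\end{thm}

By isotopy extension, every concordance embedding therefore extends to a
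concordance of $M$. Write $E_k$, $C_k$ and $R_k$ for $\Emb$, $\CEmb$ and $\pEmb$
of the pair $(P\times I^k,M\times I^k)$. Restriction to the free end gives a
fibre sequence
\begin{equation}\label{res}
E_{k+1}\longrightarrow C_k\longrightarrow E_k.
\end{equation}
We use the basic properties of block spaces \cite{BLR75,Hat78,Kra22}: they are
Kan complexes, \eqref{res} has a block analogue, and the total space of that
analogue is contractible.

\subsection{Passing to codimension zero}
Comparing \eqref{res} with its block analogue gives Hatcher's fibre sequence
\begin{equation}\label{hatcher}
R_{k+1}\longrightarrow C_k\longrightarrow R_k.
\end{equation}
The second map is onto on components, because a block $1$-simplex starting at the
inclusion is a concordance embedding. So every $R_k$ is connected.

Let $\bar P$ be the closure of $\nu P$, and use bars for the corresponding
spaces. Restriction $\bar C_k\to C_k$ commutes with stabilisation, and it is an
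equivalence \cite[Lemma 2.8]{GKK23}: its fibres are spaces of normal framings
over a cylinder that are prescribed on one end. If $\bar R_k\to R_k$ is
$j$-connected for all $k$, then by \eqref{hatcher} it is $(j+1)$-connected for
all $k$. It is $0$-connected, and hence an equivalence.

We may thus replace $P$ by $\bar P$ and assume that $P$ has codimension zero,
with closed complement $N$. Let $F$ be the functor \eqref{F}. Derivatives commute
with homotopy fibres, so $\Theta F=\CEsp(P,M)$.

\subsection{A bounded form of Hudson's theorem}
Since $\Omega F=\hofib(G_N\to G_M)$, Proposition \ref{alex} gives
\begin{equation}\label{shift}
\pi_{j+k}F^{(1)}(\R^{m+k})\cong
\pi_j\big(C_{M\times I^k}(\R^m),C_{N\times I^k}(\R^m)\big),\qquad j\geq1.
\end{equation}
For $m=0$, isotopy extension turns this into
\begin{equation}\label{conc}
\pi_{j+k}F^{(1)}(\R^k)\cong\pi_jC_k,\qquad j\geq1.
\end{equation}
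Under \eqref{conc} the structure maps of $\Theta F$ correspond, up to sign, to
the stabilisation maps $C_k\to C_{k+1}$. This follows from Lemma \ref{stab} for
the inclusion $N\times I^k\subset M\times I^k$, because $\alpha$ is natural in
$V$ and so commutes with spinning. The next result accounts for the lower
degrees.

\begin{prop}\label{vanishing}
We have $\pi_jF^{(1)}(\R^n)=0$ for $1\leq j\leq n$. Consequently
$\pi_j\Theta F=0$ for $j\leq0$, and $\pi_kF(\R^k)\to\pi_kF(\R^\infty)$ is
injective for $k\geq1$ and bijective for $k\geq2$.
\end{prop}

\begin{proof}
By \eqref{shift}, after multiplying $P$ and $M$ by a cube, it suffices to show
that $\pi_1(C_M(\R^m),C_N(\R^m))$ is trivial for $m\geq1$. So let $c_t$ be a path
in $C_M(\R^m)$ from $1$ to an element of $C_N(\R^m)$. By Lemma \ref{wrap} we may
assume that it is periodic for a lattice $\Lambda\subset\R^{m-1}$. Put
$T=\R^{m-1}/\Lambda$, and let $x$ be the last coordinate of $\R^m$. Lemma
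\ref{cut} gives
\[
c_t=a_tb_t,\qquad a_t\in\Gamma^+,\quad b_t\in\Gamma^-,\quad a_0=b_0=1.
\]

The concordance $b_1$ is the identity for $x\gg0$ and equals $c_1$ for $x\ll0$.
In both regions it fixes the points lying over $P$. For a long enough interval
$J$, it therefore induces a concordance embedding of $P\times T\times J$ into
$M\times T\times J$. By Theorem \ref{hudson} and isotopy extension, there is a
path $k_t$ in $C(M\times T\times J)$ with $k_0=1$ such that $k_1b_1$ fixes all
points over $P$.

Extend $k_t$ by the identity and lift it to $C_M(\R^m)$. The lift of $k_1b_1$
still fixes all points over $P$, since it does so on the fixed end of the
concordance. Thus $k_1b_1$ lies in $C_N(\R^m)$, and so does
$a_1k_1^{-1}=c_1(k_1b_1)^{-1}$. We have now written
\[
c_t=(a_tk_t^{-1})(k_tb_t)
\]
as a product of two paths that end in $C_N(\R^m)$, one in $\Gamma^+$ and one in
$\Gamma^-$. Translating them off to infinity, by
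$(a_tk_t^{-1})[-s]\,(k_tb_t)[s]$ for $s\in[0,\infty]$, contracts $c_t$ through
paths ending in $C_N(\R^m)$.

The consequences follow from
$\pi_j\Theta F=\operatorname{colim}_n\pi_{j+n}F^{(1)}(\R^n)$ and the long exact
sequences of the maps $F(\R^n)\to F(\R^{n+1})$ for $n\geq k$.
\end{proof}

\subsection{From block embeddings to $F(\R^\infty)$}
In this subsection we model $F(V)$ by the quotient $\Sing G_M(V)/\Sing G_N(V)$,
which is naturally equivalent to it because the action is free. The group
$G_N(V)$ is the pointwise stabiliser of $P\times V$. So a simplex of $F(V)$ is a
family of embeddings $P\times V\to M\times V$ that extends to a family in
$G_M(V)$. More generally, a family over a polyhedron that extends over each cell
gives a map to $F(V)$, after triangulating. Isotopy extension identifies the
component $\Emb_\iota$ of $\iota$ in $\Emb(P,M)$ with the base component of
$F(0)$.

Let $k\geq1$. An element $e\in E_k$ is a concordance embedding of
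$P\times I^{k-1}$, so it extends to a concordance. Its translates $e[u]$, for
$u\in[-\infty,\infty]^k$, therefore define a point
$\alpha(e)\in\Omega^kF(\R^k)$.

\begin{lem}\label{ladder}
The map $\alpha\colon\pi_0E_k\to\pi_kF(\R^k)$ has trivial kernel for $k\geq1$,
and is surjective for $k\geq2$.
\end{lem}

\begin{proof}
Translation maps the fibre sequence \eqref{res}, over the base component of
$E_{k-1}$, to the fibre sequence
$\Omega^kF(\R^k)\to\Omega^{k-1}F^{(1)}(\R^{k-1})\to\Omega^{k-1}F(\R^{k-1})$. We
obtain a map of exact sequences
\[
\begin{array}{ccccccc}
\pi_1C_{k-1}&\to&\pi_1E_{k-1}&\to&\pi_0E_k&\to&\pi_0C_{k-1}=*\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\pi_kF^{(1)}(\R^{k-1})&\to&\pi_kF(\R^{k-1})&\to&\pi_kF(\R^k)&\to&
\pi_{k-1}F^{(1)}(\R^{k-1}).
\end{array}
\]
The first two vertical maps are isomorphisms, by isotopy extension and
Proposition \ref{alex} for $M$ and $N$. For $k\geq2$ the bottom right group
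vanishes by Proposition \ref{vanishing}. A diagram chase gives both claims.
\end{proof}

A $k$-simplex of $\bEmb(P,M)$ is a face-preserving embedding
$e\colon P\times\Delta^k\to M\times\Delta^k$ that is \emph{collared}: near each
face $\sigma$, it is the product of its restriction $e_\sigma$ with the identity
in the orthogonal directions. The simplices that commute with the projection to
$\Delta^k$ model $\Emb(P,M)$. Let $\bEmb_\iota$ be the component of $\iota$.

Every simplex of $\bEmb_\iota$ extends to a block diffeomorphism of $M$, because
restriction from block diffeomorphisms is a Kan fibration. Indeed, in a lifting
problem we may fill the given horn by a block diffeomorphism and compose with its
inverse. The horn is then standard, so the simplex is a concordance embedding of
$P\times I^{k-1}$, and this extends by Theorem \ref{hudson}.

\begin{prop}\label{block}
There is a map $\Psi\colon\bEmb_\iota\to F(\R^\infty)$ whose restriction to
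$\Emb_\iota$ is homotopic to $\Emb_\iota\to F(0)\to F(\R^\infty)$. It is
injective on $\pi_1$ and bijective on $\pi_k$ for $k\geq2$.
\end{prop}

\begin{proof}
\emph{One simplex.} Let $A^k\subset\R^{k+1}$ be the affine span of $\Delta^k$,
and let $W_k$ be its vector space of translations. Extend a $k$-simplex $e$ to an
embedding $\hat e\colon P\times A^k\to M\times A^k$ as follows. Over the points
whose nearest point in $\Delta^k$ lies in the interior of a face $\sigma$, use
$e_\sigma\times\id$. The result is bounded, and it is smooth because $e$ is
collared. Taking $u\in A^k$ as the origin turns $\hat e$ into an embedding
$\hat e[u]\colon P\times W_k\to M\times W_k$. For $z$ in the interior of
$\Delta^k$, let $u(z)$ be the orthogonal projection of
$(\log z_0,\dots,\log z_k)$ to $A^k$, and put
\[
\psi_e(z)=\hat e[u(z)].
\]

Suppose that $z$ tends to an interior point $z'$ of a face $\sigma$. Then the
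projection of $u(z)$ to the span of $\sigma$ tends to $u(z')$, while
$u_i(z)-\max_ju_j(z)\to-\infty$ for every vertex $i\notin\sigma$. The nearest
point of $\Delta^k$ to $u$ has $i$-th coordinate zero as soon as
$u_i\leq\max_ju_j-1$. So $\hat e=\hat e_\sigma\times\id$ over larger and larger
balls about $u(z)$, and $\psi_e(z)$ tends to $\psi_{e_\sigma}(z')\times\id$. Thus
$\psi_e$ extends continuously to $\Delta^k$, compatibly with faces. The same
construction applies to a block diffeomorphism extending $e$, so $\psi_e$ is a
simplex of $F(W_k)$.

\emph{Gluing.} The inclusions $F(\R^\infty)\to F(W_k\oplus\R^\infty)$ commute
with face maps. They are equivalences, since $F$ is continuous and spaces of
isometries into $\R^\infty$ are contractible. Taking homotopy colimits over the
simplices $e$, we define $\Psi$ by
\[
\bEmb_\iota\simeq\hocolim_e\Delta^k\xrightarrow{\ \psi\ }
\hocolim_eF(W_k\oplus\R^\infty)\xleftarrow{\ \simeq\ }\hocolim_eF(\R^\infty)
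\longrightarrow F(\R^\infty).
\]

\emph{Ordinary embeddings.} If $e$ is a simplex of $\Emb_\iota$, then
$\hat e(q,u)=(e_u(q),u)$ for a family of embeddings $e_u$. Consider
\[
(q,v)\longmapsto\big(e_{u(z)+\lambda v}(q),v\big),\qquad\lambda\in[0,1].
\]
As above, this extends to $z\in\Delta^k$ compatibly with faces. By isotopy
extension it is a homotopy in $F(W_k)$. At $\lambda=1$ it is $\psi_e$. At
$\lambda=0$ it is the original simplex in $F(0)$, precomposed with a self-map of
$\Delta^k$. These self-maps are compatible with faces, so linear homotopies take
them to the identity. This proves the first claim.

\emph{Homotopy groups.} A class in $\pi_k\bEmb_\iota$ is represented by a simplex
$e$ with standard faces, which we may regard as a point of $E_k$. Every component
of $E_k$ occurs, and isotopic points give the same class. The map $z\mapsto u(z)$
is a homeomorphism from the interior of $\Delta^k$ to $A^k$. Hence, identifying
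$W_k$ with $\R^k$, the class $\Psi_*[e]$ is the image of $\alpha(e)$ under
$\pi_kF(\R^k)\to\pi_kF(\R^\infty)$. Lemma \ref{ladder} and Proposition
\ref{vanishing} now give the second claim.
\end{proof}

\subsection{The map $\Phi$ and its connectivity}
Put $\phi=\phi_{\CEmb}(M,P)$. For $n\leq\infty$ let
\[
Q_n=\hofib\big(F(0)\to F(\R^n)\big),\qquad
Q'_n=\hofib\big(T_1F(0)\to T_1F(\R^n)\big).
\]
The space $\pEmb(P,M)=R_0$ is connected, so it is also the fibre of
$\Emb_\iota\to\bEmb_\iota$. Proposition \ref{block} and Theorem \ref{weiss}(ii)
therefore give a map
\[
\Phi\colon\pEmb(P,M)\longrightarrow Q_\infty\longrightarrow Q'_\infty\simeq
\Omega^\infty\big(\CEsp(P,M)_{hC_2}\big).
\]
Its target is connected too, by Proposition \ref{vanishing}. By Proposition
\ref{block} and the five lemma, the first arrow is an isomorphism on $\pi_j$ for
all $j\geq1$. Since $Q_\infty=\hocolim_nQ_n$, and likewise for $Q'_\infty$, it
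remains to prove the following for every finite $n\geq1$:
\begin{equation}\label{claim}
\pi_jQ_n\to\pi_jQ'_n\text{ is bijective for }1\leq j<\phi
\text{ and surjective for }1\leq j\leq\phi.
\end{equation}

By Theorem \ref{weiss}(i), the map $\pi_jF^{(1)}(\R^n)\to\pi_j(T_1F)^{(1)}(\R^n)$
is the canonical map to $\pi_{j-n}\Theta F$. For $1\leq j\leq n$ both groups
vanish, by Proposition \ref{vanishing}. For $j>n$ it is the map
$\pi_{j-n}C_n\to\operatorname{colim}_k\pi_{j-n}C_k$, by \eqref{conc}. In positive
degrees it is therefore bijective for $j<n+\phi$ and surjective for $j=n+\phi$.

As $Q_1=F^{(1)}(0)$, this proves \eqref{claim} for $n=1$. For the inductive step,
apply the five lemma to the fibre sequence
\[
Q_n\longrightarrow Q_{n+1}\longrightarrow F^{(1)}(\R^n),\qquad n\geq1,
\]
and its analogue for $T_1F$. No information about $\pi_0$ is needed, because both
base spaces have trivial $\pi_1$. This proves \eqref{claim}, and with it Theorem
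\ref{A}. \qed

\end{document}
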